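\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section} \swapnumbers

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Normal approximation of tempered stable distributions]{Normal approximation of tempered stable distributions without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound of K\"{u}chler and Tappe for the distance between a tempered stable distribution and a normal distribution. The proof covers all their parameter values and yields a smaller constant. It rests on the Fourier inversion formula and needs neither the Berry--Esseen theorem nor a smoothing inequality. We also determine the asymptotically best constant and derive the tail behaviour of the densities by a direct argument.
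\end{abstract}
\maketitle

\section{Introduction}

A tempered stable distribution arises when the L\'{e}vy measure of a stable distribution is damped exponentially, with separate parameters on each half-line. The family goes back to Koponen \cite{Koponen} and includes the bilateral Gamma distributions. Over long time horizons the associated L\'{e}vy processes resemble Brownian motion, see \cite{Rosinski}. K\"{u}chler and Tappe \cite[Thm.~4.7]{KT} made this quantitative. Their bound for the Kolmogorov distance to the normal distribution with the same mean and variance can be written as $32cL$, where $c$ is the Berry--Esseen constant and $L$ is the standardized third absolute moment of the L\'{e}vy measure. Their paper covers several topics, and we take this bound, the result with the longest proof, as its main theorem.

The proof in \cite{KT} combines the Berry--Esseen theorem with four lemmas and two propositions. Two shorter routes are known for general infinitely divisible distributions. Asmussen and Rosi\'{n}ski \cite[Sec.~3]{AR} apply the Berry--Esseen theorem to the increments of a L\'{e}vy process and then use a small-time limit for their third moments, see also \cite{VT}. Alternatively, one can insert a Taylor estimate for the L\'{e}vy--Khintchine exponent into Esseen's smoothing inequality \cite[Sec.~XVI.3]{Feller}; see \cite{LH} for the Fourier approach in this setting. Both routes leave the main difficulty to the quoted result. The recent self-contained proofs of the Berry--Esseen theorem in \cite{Vershynin} also proceed by smoothing. For Stein's method in the tempered stable case we refer to \cite{BUV}.

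Our aim is to show that this difficulty can be avoided for tempered stable distributions. Two convexity inequalities give a bound for the characteristic function which holds on the whole real line and depends on the six parameters only through $L$. The ordinary inversion formula then gives the bound $3L$. The Taylor estimate and the use of unsmoothed inversion for integrable characteristic functions are classical, see \cite[Chaps.~XV, XVI]{Feller}. Error bounds for infinitely divisible distributions which involve all frequencies also appear in \cite{Chi}, with factors depending on the distribution. Our contribution is the uniform bound of Lemma~\ref{lemma-decay} and the observation that it makes smoothing unnecessary.

Section~\ref{sec-TS} fixes the notation. In Section~\ref{sec-normal} we prove the bound, recover the statements of \cite{KT} for distributions and processes, and find the best constant as $L \rightarrow 0$. Section~\ref{sec-densities} is an independent supplement, in which we reprove the tail asymptotics of \cite[Thms.~7.7, 7.10]{KT}.

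\section{Tempered stable distributions and their moments}\label{sec-TS}

In this section, we recall the definition and introduce the quantity $L$.

Let $\alpha^{\pm},\lambda^{\pm} \in (0,\infty)$ and $\beta^{\pm} \in [0,1)$. We write
\begin{align}\label{def-TS}
X \sim {\rm TS}(\alpha^+,\beta^+,\lambda^+;\alpha^-,\beta^-,\lambda^-)
\end{align}
and call the random variable $X$ \emph{tempered stable} if
\begin{align}\label{cf}
\varphi(z) := \mathbb{E}[e^{izX}] = \exp \bigg( \int_{\mathbb{R}} \big( e^{izx} - 1 \big) F(dx) \bigg), \quad z \in \mathbb{R},
\end{align}
where
\begin{align*}
F(dx) = \bigg( \frac{\alpha^+ e^{-\lambda^+ x}}{x^{1 + \beta^+}} \mathbf{1}_{(0,\infty)}(x) + \frac{\alpha^- e^{-\lambda^- |x|}}{|x|^{1 + \beta^-}} \mathbf{1}_{(-\infty,0)}(x) \bigg) dx.
\end{align*}
A \emph{tempered stable process} is a L\'{e}vy process whose value at time $1$ is tempered stable. We shall use Euler's integral
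\begin{align}\label{Euler}
\int_0^{\infty} x^{s-1} e^{-wx} dx = \Gamma(s) w^{-s}, \quad s > 0, \ {\rm Re} \, w > 0,
\end{align}
with the principal value of the power. It shows that $\int_{\mathbb{R}} |x|^n F(dx) < \infty$ for $n \geq 1$. Setting
\begin{align*}
v^{\pm} := \Gamma(2-\beta^{\pm}) \frac{\alpha^{\pm}}{(\lambda^{\pm})^{2-\beta^{\pm}}},
\end{align*}
we obtain from (\ref{cf}) and (\ref{Euler}) the mean and the variance of $X$ as
\begin{align}\label{moments}
\mu = \int_{\mathbb{R}} x F(dx) = \frac{\lambda^+ v^+}{1-\beta^+} - \frac{\lambda^- v^-}{1-\beta^-}, \qquad \sigma^2 = \int_{\mathbb{R}} x^2 F(dx) = v^+ + v^-.
\end{align}
In the same way,
\begin{align}\label{def-L}
L := \frac{1}{\sigma^3} \int_{\mathbb{R}} |x|^3 F(dx) = \frac{1}{\sigma^3} \bigg( (2-\beta^+) \frac{v^+}{\lambda^+} + (2-\beta^-) \frac{v^-}{\lambda^-} \bigg).
\end{align}
The centered variable $X - \mu$ has the characteristic function $e^{\psi}$, where
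\begin{align*}
\psi(z) := \int_{\mathbb{R}} \big( e^{izx} - 1 - izx \big) F(dx).
\end{align*}
Let $G_X$ and $\Phi_{\mu,\sigma^2}$ be the distribution functions of $X$ and of $N(\mu,\sigma^2)$. We wish to estimate
\begin{align*}
d(X) := \sup_{x \in \mathbb{R}} |G_X(x) - \Phi_{\mu,\sigma^2}(x)|.
\end{align*}

\begin{remark}\label{remark-scaling}
A substitution in (\ref{cf}) shows that $X/\sigma$ is tempered stable with parameters $(\alpha^{\pm} \sigma^{-\beta^{\pm}}, \beta^{\pm}, \lambda^{\pm} \sigma)$. Passing from $X$ to $X/\sigma$ changes neither $d(X)$ nor $L$.
\end{remark}

\section{Distance of a tempered stable distribution to a normal distribution}\label{sec-normal}

In this section, we prove the main result. The whole argument consists of the following lemma and the theorem after it. For $\ell \geq 0$ we set
\begin{align*}
H_{\ell}(z) := \int_0^{|z|} \frac{s}{(1 + \ell s)^2} ds, \quad z \in \mathbb{R},
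\end{align*}
so that $H_{\ell}(z) \leq z^2/2$.

\begin{lemma}\label{lemma-decay}
If $\sigma = 1$, then ${\rm Re} \, \psi(z) \leq -H_L(z)$ for all $z \in \mathbb{R}$.
\end{lemma}

\begin{proof}
The function $h := -{\rm Re} \, \psi$ is even, with $h(0) = 0$ and $h'(z) = \int_{\mathbb{R}} x \sin(zx) F(dx)$. Fix $z \geq 0$ and consider the contribution of one half-line to this integral, omitting the superscript $\pm$. Write $\lambda - iz = r e^{-i\theta}$ with $\theta \in [0,\pi/2)$. As the sine is concave on this interval, we have $\sin((1-\beta)\theta) \geq (1-\beta) \sin \theta = (1-\beta) z/r$. Hence, by (\ref{Euler}) and $\lambda \leq r \leq \lambda + z$,
\begin{align*}
\alpha \int_0^{\infty} x^{-\beta} e^{-\lambda x} \sin(zx) dx &= \alpha \Gamma(1-\beta) r^{\beta - 1} \sin((1-\beta)\theta)
\\ &\geq v z \Big( \frac{\lambda}{r} \Big)^{2-\beta} \geq \frac{vz}{(1 + z/\lambda)^2}.
\end{align*}
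We have $v^+ + v^- = 1$ by (\ref{moments}), and $v^+/\lambda^+ + v^-/\lambda^- \leq L$ by (\ref{def-L}). Since $u \mapsto (1+zu)^{-2}$ is convex and nonincreasing on $[0,\infty)$, it follows that
\begin{align*}
h'(z) \geq \frac{v^+ z}{(1 + z/\lambda^+)^2} + \frac{v^- z}{(1 + z/\lambda^-)^2} \geq \frac{z}{(1 + Lz)^2}.
\end{align*}
Integration gives the claim.
\end{proof}

\begin{theorem}\label{thm-main}
Every tempered stable random variable $X$ satisfies $d(X) \leq 3L$.
\end{theorem}

\begin{proof}
By Remark~\ref{remark-scaling} we may assume that $\sigma = 1$, and since $d(X) \leq 1$, also that $L \leq 1/3$. Then $(1+Ls)^2 \leq 2(1 + s^2/9)$, which gives $H_L(z) \geq \frac{9}{4} \ln (1 + z^2/9)$, and in particular
\begin{align}\label{envelope}
e^{-H_L(z)} \leq (1 + z^2/9)^{-2}.
\end{align}
Taylor's inequality $|e^{iu} - 1 - iu + u^2/2| \leq |u|^3/6$ yields $|\psi(z) + z^2/2| \leq L |z|^3/6$. By Lemma~\ref{lemma-decay}, the exponential function has modulus at most $e^{-H_L(z)}$ on the segment joining $\psi(z)$ and $-z^2/2$. Therefore
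\begin{align}\label{difference}
\big| e^{\psi(z)} - e^{-z^2/2} \big| \leq \frac{L}{6} |z|^3 e^{-H_L(z)}, \quad z \in \mathbb{R}.
\end{align}
For a distribution function $G$ with integrable characteristic function $\chi$, the inversion formula \cite[Sec.~XV.3]{Feller} reads
\begin{align*}
G(x) - G(y) = \frac{i}{2\pi} \int_{\mathbb{R}} \frac{e^{-izx} - e^{-izy}}{z} \chi(z) dz.
\end{align*}
It applies to $\Phi_{0,1}$ and, by Lemma~\ref{lemma-decay} and (\ref{envelope}), to $G_{X-\mu}$. We subtract the two formulas and let $y \rightarrow -\infty$. The function $(e^{\psi(z)} - e^{-z^2/2})/z$ is integrable by (\ref{envelope}) and (\ref{difference}), so the Riemann--Lebesgue lemma gives
\begin{align}\label{inversion}
G_{X-\mu}(x) - \Phi_{0,1}(x) = \frac{i}{2\pi} \int_{\mathbb{R}} e^{-izx} \, \frac{e^{\psi(z)} - e^{-z^2/2}}{z} dz.
\end{align}
Using $\int_0^{\infty} u^2 (1+u^2)^{-2} du = \pi/4$, we conclude that
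\begin{align}\label{final}
d(X) \leq \frac{L}{6\pi} \int_0^{\infty} z^2 e^{-H_L(z)} dz \leq \frac{L}{6\pi} \int_0^{\infty} \frac{z^2}{(1+z^2/9)^2} dz = \frac{9}{8} L,
\end{align}
which is at most $3L$.
\end{proof}

We now translate this into the form stated in \cite[Thms.~4.7, 4.10]{KT}. Let $c$ be any constant for which the Berry--Esseen inequality for i.i.d.\ summands holds. A single summand taking the values $\pm 1$ with probability $1/2$ shows that $c \geq 1/4$, because its distribution function has a jump of size $1/2$. This is all we need to know about $c$. We abbreviate
\begin{align*}
D := (1-\beta^-)\lambda^+ + (1-\beta^+)\lambda^-
\end{align*}
and denote the square bracket in the bound of \cite{KT} by
\begin{align*}
B &:= (1-\beta^+)(2-\beta^+) \frac{(1-\beta^-)\mu/\sigma^3 + \lambda^-/\sigma}{\lambda^+ D}
\\ &\qquad + (1-\beta^-)(2-\beta^-) \frac{(\beta^+ - 1)\mu/\sigma^3 + \lambda^+/\sigma}{\lambda^- D}.
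\end{align*}

\begin{corollary}\label{cor-KT}
For every random variable (\ref{def-TS}) we have
\begin{align*}
\sup_{x \in \mathbb{R}} |G_X(x) - \Phi_{\mu,\sigma^2}(x)| \leq 3B \leq 32 c B.
\end{align*}
If $(X_t)_{t \geq 0}$ is the associated tempered stable process and $W$ is a Brownian motion with $W_1 \sim N(\mu,\sigma^2)$, then
\begin{align*}
\sup_{x \in \mathbb{R}} |G_{X_t}(x) - G_{W_t}(x)| \leq \frac{3B}{\sqrt{t}} \leq \frac{32 c B}{\sqrt{t}}, \quad t > 0.
\end{align*}
\end{corollary}

\begin{proof}
From (\ref{moments}) we get
\begin{align*}
(1-\beta^-)\mu + \lambda^- \sigma^2 = \frac{D v^+}{1-\beta^+} \quad \text{and} \quad (\beta^+ - 1)\mu + \lambda^+ \sigma^2 = \frac{D v^-}{1-\beta^-}.
\end{align*}
Thus $B = L$ by (\ref{def-L}). The variable $X_t$ is tempered stable with L\'{e}vy measure $tF$, so that $\mu,\sigma^2,L$ become $t\mu, t\sigma^2, L/\sqrt{t}$. Both claims now follow from Theorem~\ref{thm-main} and $32c \geq 8$.
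\end{proof}

\begin{remark}
The Taylor estimate alone gives ${\rm Re} \, \psi(z) \leq -z^2/4$ for $|z| \leq 3/(2L)$. The classical argument needs the smoothing inequality in order to discard the higher frequencies. For general infinitely divisible distributions these cannot be integrated, as the characteristic function of a Poisson distribution is periodic. Lemma~\ref{lemma-decay} takes the place of that step, and it is where the special form of $F$ is needed.

The method of \cite{AR} is more general, and together with the known numerical bounds for $c$ it gives a better universal constant than $3$. For small $L$, however, the first inequality in (\ref{final}) is optimal, as we show next.
\end{remark}

\begin{proposition}
Let $K(\epsilon)$ be the supremum of $d(X)/L$ over all tempered stable random variables with $L \leq \epsilon$. Then
\begin{align*}
\lim_{\epsilon \downarrow 0} K(\epsilon) = \frac{1}{6\sqrt{2\pi}}.
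\end{align*}
\end{proposition}

\begin{proof}
For $L \leq \epsilon \leq 1/3$ we have $H_L \geq H_{\epsilon}$. Hence (\ref{final}), (\ref{envelope}) and dominated convergence give
\begin{align*}
K(\epsilon) \leq \frac{1}{6\pi} \int_0^{\infty} z^2 e^{-H_{\epsilon}(z)} dz \rightarrow \frac{1}{6\pi} \int_0^{\infty} z^2 e^{-z^2/2} dz = \frac{1}{6\sqrt{2\pi}} \quad \text{as $\epsilon \downarrow 0$.}
\end{align*}
For the lower bound we compute the classical first Edgeworth term. Take a tempered stable process with $\sigma = 1$ and set $\kappa_3 := \int_{\mathbb{R}} x^3 F(dx)$. For fixed $z$, the characteristic exponent of $(X_t - t\mu)/\sqrt{t}$ is
\begin{align*}
t \psi(z/\sqrt{t}) = -\frac{z^2}{2} - \frac{i \kappa_3 z^3}{6\sqrt{t}} + O(1/t) \quad \text{as $t \rightarrow \infty$.}
\end{align*}
For $t \geq 9L^2$ we apply (\ref{inversion}) to $X_t/\sqrt{t}$ at $x = 0$. Dominated convergence, justified by (\ref{envelope}) and (\ref{difference}) with $L/\sqrt{t}$ in place of $L$, yields
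\begin{align*}
\sqrt{t} \Big( G_{X_t}(t\mu) - \frac{1}{2} \Big) \rightarrow \frac{\kappa_3}{12\pi} \int_{\mathbb{R}} z^2 e^{-z^2/2} dz = \frac{\kappa_3}{6\sqrt{2\pi}}.
\end{align*}
Thus $6\sqrt{2\pi} K(\epsilon) \geq \kappa_3/L$ for every $\epsilon > 0$. This ratio equals $\int x^3 F(dx) / \int |x|^3 F(dx)$, which is invariant under scaling and tends to $1$ as $\alpha^- \rightarrow 0$ with the other parameters fixed.
\end{proof}

\section{Tails of the densities of tempered stable distributions}\label{sec-densities}

In this section, we turn to the behaviour of the densities at infinity. In \cite{KT}, the tail of the distribution function is obtained from a theorem of Watanabe \cite{Watanabe} on convolution equivalence and is then differentiated, see also \cite{Torricelli}. General results on subexponential densities can be found in \cite{WY, Matsui}. We work with the density throughout, using an Esscher transform and the classical integral equation for infinitely divisible densities, see \cite{SY, SvH}. We claim no novelty for these tools.

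Here we also admit $\alpha^- = 0$, which is the one-sided case. We need the standard formula for exponential moments \cite[Thm.~25.17]{Sato}: if $a \in \mathbb{R}$ and $\int_{|x| > 1} e^{ax} F(dx) < \infty$, then $\mathbb{E}[e^{aX}] < \infty$ and
\begin{align}\label{exp-moment}
\mathbb{E}[e^{wX}] = \exp \bigg( \int_{\mathbb{R}} (e^{wx} - 1) F(dx) \bigg) \quad \text{whenever ${\rm Re} \, w = a$.}
\end{align}
For $\beta^+ > 0$ this applies with $a = \lambda^+$. Let $C_0$ be the space of continuous functions on $\mathbb{R}$ which vanish at $\pm\infty$.

\begin{theorem}\label{thm-tail}
Suppose that $\beta^+ \in (0,1)$, and set $M := \mathbb{E}[e^{\lambda^+ X}]$. Then $X$ has a continuous density $g$, and
\begin{align*}
g(x) \sim \alpha^+ M \frac{e^{-\lambda^+ x}}{x^{1+\beta^+}} \quad \text{as $x \rightarrow \infty$.}
\end{align*}
\end{theorem}

\begin{proof}
We write $\alpha,\beta,\lambda$ for $\alpha^+,\beta^+,\lambda^+$. By (\ref{exp-moment}), the probability measure $M^{-1} e^{\lambda x} \mathbb{P}(X \in dx)$ has the characteristic function (\ref{cf}) with $e^{\lambda x} F(dx)$ in place of $F$. Its modulus is at most
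\begin{align*}
\exp \bigg( -\alpha \int_0^{\infty} \frac{1 - \cos(zx)}{x^{1+\beta}} dx \bigg) = e^{-b|z|^{\beta}}
\end{align*}
with a constant $b > 0$. By Fourier inversion this measure has a density $p \in C_0$, and $g(x) := M e^{-\lambda x} p(x)$ is a continuous density of $X$.

Differentiating (\ref{cf}) gives $-i\varphi'(z) = \varphi(z) \int_{\mathbb{R}} e^{izy} y F(dy)$. So the integrable functions $x g(x)$ and $\int_{\mathbb{R}} g(x-y) y F(dy)$ have the same Fourier transform, and they agree almost everywhere. Multiplying by $e^{\lambda x}/M$, we obtain for almost all $x$
\begin{align}\label{integral-equation}
x p(x) = \int_{\mathbb{R}} k(y) p(x-y) dy,
\end{align}
where $k(y) = \alpha y^{-\beta}$ for $y > 0$ and $k(y) = -\alpha^- |y|^{-\beta^-} e^{-(\lambda + \lambda^-)|y|}$ for $y < 0$. The function $k$ is the sum of an integrable function and a function in $C_0$, while $p$ is both integrable and in $C_0$. By dominated convergence, the right-hand side of (\ref{integral-equation}) belongs to $C_0$. Hence (\ref{integral-equation}) holds for all $x$, and $p(x) = o(1/x)$ as $x \rightarrow \infty$.

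For $x > 0$ we split the integral at $y = x/2$ and substitute $u = x-y$ in the upper part. This gives
\begin{align*}
x^{1+\beta} p(x) = \alpha \int_{-\infty}^{x/2} \Big( \frac{x}{x-u} \Big)^{\beta} p(u) du + x^{\beta} \int_{-\infty}^{x/2} k(y) p(x-y) dy.
\end{align*}
The first integrand is dominated by $2^{\beta} p(u)$, so the first term tends to $\alpha$. The modulus of the second term is at most
\begin{align*}
x^{\beta} \sup_{u \geq x/2} p(u) \int_{-\infty}^{x/2} |k(y)| dy = x^{\beta} \cdot o(1/x) \cdot O(x^{1-\beta}) \rightarrow 0.
\end{align*}
Thus $x^{1+\beta} p(x) \rightarrow \alpha$, as required.
\end{proof}

\begin{remark}
For $\beta \in (0,1)$ and $a \geq 0$, integration by parts and (\ref{Euler}) give $\int_0^{\infty} (e^{-ax} - 1) x^{-1-\beta} dx = \Gamma(-\beta) a^{\beta}$. For $\beta^+,\beta^- \in (0,1)$, formula (\ref{exp-moment}) therefore yields
\begin{align*}
\ln M = -\alpha^+ \Gamma(-\beta^+) (\lambda^+)^{\beta^+} + \alpha^- \Gamma(-\beta^-) \big[ (\lambda^+ + \lambda^-)^{\beta^-} - (\lambda^-)^{\beta^-} \big].
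\end{align*}
So Theorem~\ref{thm-tail} contains \cite[Thm.~7.10]{KT} and, for $\alpha^- = 0$, \cite[Thm.~7.7]{KT}.
\end{remark}

\end{document}
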